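\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Coefficient systems of analytic vectors on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Ind}{{\rm Ind}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oN}{\overline{N}}

\begin{document}
\maketitle

\begin{abstract}
We give a local criterion for comparing the homology of two coefficient systems on the Bruhat--Tits building of a reductive group $G$. We deduce that for split $G$ of any rank the analytic Schneider--Stuhler complex of large level is a resolution for every locally analytic principal series, and more generally for the representations of Orlik and Strauch. This was known for the principal series of ${\rm GL}_2$. We also prove that the homology of the smooth Schneider--Stuhler complex commutes with parabolic induction over any coefficient ring. In particular this complex resolves the mod $p$ principal series of every $G$.
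\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $G$ be a connected reductive group over a local field $F$ of residue characteristic $p$ and let $X$ be its building. After the choice of a level $e\ge0$, each facet $\sigma$ of $X$ determines a compact open subgroup $U_\sigma$. Schneider and Stuhler \cite{ss97} proved that a finitely generated smooth complex representation $V$ is, for large $e$, resolved by the chain complex of the spaces $V^{U_\sigma}$. A locally analytic representation usually has no fixed vectors, and one takes instead the space $V_\sigma$ of vectors which are {\it analytic} on $U_\sigma$. The question studied here is whether the resulting complex
$$0\longrightarrow\bigoplus_{\dim\sigma=\dim X}V_\sigma\longrightarrow\cdots\longrightarrow\bigoplus_{\dim\sigma=0}V_\sigma\longrightarrow V\longrightarrow0$$
is exact.

Our method shares features with that of Grosse-Kl\"onne \cite{gk}. He orders the simplices of a building of type $\widetilde A_d$ by a combinatorial distance from a base vertex, and so reduces acyclicity to the exactness of small complexes in the links. For fixed vectors over $\mathbb Z[\frac1p]$ he obtains this local exactness by averaging over the groups $U_\sigma$. Averaging does not produce analytic vectors, and in characteristic $p$ it is not available at all.

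We also use a distance and small complexes, but we put the base point at infinity and {\it let it depend on the coefficient}. Suppose that $V$ consists of sections over a flag variety $G/P$. A chain at $\sigma$ splits into pieces supported on the $U_\sigma$-orbits $\Omega\subset G/P$. Seen from $\sigma$, all points of $\Omega$ lie in the same direction, and we move the corresponding piece in that direction. The local condition we impose is that the group of coefficients supported on $\Omega$ does not change at the first instant of this motion. The small complexes then have constant coefficients and are exact over any ring. As the motion continues the orbits shrink to points, and only germs of sections remain. Theorem \ref{crit} makes this precise.

The main application concerns the complex above. Analytic vectors along the building appear in the work of Patel, Schmidt and Strauch \cite{pss}. Lahiri \cite{la} formed the complex for ${\rm GL}_2(F)$ and proved its exactness for principal series. Agrawal and Strauch \cite{as} defined it in general and showed how to compute extension groups from it, {\it provided that it is a resolution}; see also \cite{lsw}, Example 4.5. To our knowledge its exactness for principal series has remained open in higher rank. We prove it for every split $G$. More generally we prove it for the representations ${\mathcal F}_P^G(M,\pi)$ of Orlik and Strauch \cite{os}, with arbitrary $P$ and any smooth $\pi$ of finite length, and for each of three usual notions of analytic vector (Theorem \ref{main}). For the notion defined by Banach distribution algebras we also show that exactness passes to parabolic inductions and to extensions. Resolutions of a different kind, by Koszul complexes of Hecke operators, were constructed for principal series by Kohlhaase and Schraen \cite{ks}, and were carried further to the functor ${\mathcal F}_B^G$ by Strauch and Wu \cite{sw}.

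The other application, which we treat first, concerns smooth representations over rings in which $p$ need not be invertible. (For invertible $p$ see \cite{gk}, \cite{ms}.) For ${\rm GL}_n$, Schneider and Stuhler \cite{ss91}, \S6, treated locally constant integral functions on flag varieties, and Ollivier \cite{ol} extended their argument to principal series over any field. We show for every $G$, every $P$ and every level that the homology of the complex commutes with $\Ind_P^G$ (Theorem \ref{smooth}).

The decomposition into orbits on $G/P$ is already used in \cite{ss91}, \cite{ol} and \cite{la}. Iterating an operator $1-\partial h-h\partial$ is the gradient flow of Forman \cite{fo}, and contractions of the building were applied to the smooth complex by Bestvina and Savin \cite{bs}. Our method needs a flag variety, and we do not decide the question for irreducible representations unrelated to parabolic induction.

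\section{A comparison criterion}\label{seccrit}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, prime element $\varpi$ and valuation $v$, where $v(\varpi)=1$. Let $G$ be the group of $F$-points of a connected reductive group and let $X$ be its semisimple building. We write $\sigma\le\tau$ if the facet $\sigma$ lies in the closure of the facet $\tau$. Let $A$ be the apartment of a maximal split torus $S$, with a special vertex $x_0$ as origin. There is a reduced root system $\Phi$ such that the walls of $A$ are the hyperplanes $\alpha=n$ for $\alpha\in\Phi$, $n\in\mathbb Z$. For a facet $\sigma\subset A$ put
$$n_\alpha(\sigma)=\lfloor\alpha(x)\rfloor\qquad(x\in\sigma).$$
If $\sigma\le\tau$ then $n_\alpha(\sigma)\ge n_\alpha(\tau)$ for all $\alpha$.

Fix a basis of $\Phi$ and a standard parabolic subgroup $P=LN$, with opposite unipotent radical $\oN$. Let $\Phi_L$ and $\Phi_N$ be the subsets of $\Phi$ belonging to $L$ and $N$, and let $X_L$ be the semisimple building of $L$. Put $Y=G/P$ with base point $b_0$. By the Iwasawa decomposition $X=P\cdot A$.

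Fix an integer $e\ge0$. For a facet $\sigma$ let $U_\sigma=U_\sigma^{(e)}$ be the Moy--Prasad group $G_{x,e+}$, for any $x\in\sigma$; for split $G$ this is the group of \cite{ss97}. We use the following standard properties (\cite{mp}, \cite{ss97} I.2). The group $U_\sigma$ is compact and open and fixes $\sigma$. We have $gU_\sigma g^{-1}=U_{g\sigma}$, and $U_\sigma\subset U_\tau$ if $\sigma\le\tau$. For $\sigma\subset A$, with subscripts denoting intersection with $U_\sigma$,
\begin{gather}U_\sigma=\oN_\sigma L_\sigma N_\sigma,\qquad\mbox{hence}\qquad U_\sigma b_0=\oN_\sigma b_0.\label{iwa}\end{gather}
The group $\oN_\sigma$ depends only on the $n_\alpha(\sigma)$ with $\alpha\in\Phi_N$. It decreases when they increase, and shrinks to $\{1\}$ when they all tend to infinity. The group $L_\sigma$ is the group of level $e$ of $L$ at the image of $\sigma$ in $X_L$. It depends only on the $n_\alpha(\sigma)$ with $\alpha\in\Phi_L$, and decreases when they increase.

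Let $\Xi\subset A$ be the set of fundamental coweights dual to the simple roots in $\Phi_N$. Every root in $\Phi_L\cup\Phi_N$ is non-negative on $\Xi$, and every root in $\Phi_N$ is positive on some element of $\Xi$. For $\xi\in\Xi$ and $\sigma\subset A$ let $\sigma^\xi\ge\sigma$ be the facet containing $x+\epsilon\xi$, for $x\in\sigma$ and small $\epsilon>0$. Then
\begin{gather}n_\alpha(\sigma^\xi)=n_\alpha(\sigma)\quad\mbox{whenever}\quad\alpha(\xi)\ge0,\label{const}\end{gather}
and these integers determine $\sigma^\xi$. In particular
\begin{gather}\oN_{\sigma^\xi}=\oN_\sigma,\qquad L_{\sigma^\xi}=L_\sigma.\label{same}\end{gather}

A {\it cell} is a pair $c=(\sigma,\Omega)$ consisting of a facet of $X$ and a $U_\sigma$-orbit in $Y$. Its {\it faces} are the cells $(\sigma',\Omega')$ with $\sigma'\le\sigma$ and $\Omega'\subset\Omega$. A {\it frame} for $c$ is an element $g\in G$ with $g^{-1}\sigma\subset A$ and $gb_0\in\Omega$. Frames exist, and $gb_0\in\Omega$ can be prescribed.

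\begin{lem}\label{well} Let $g$ be a frame for $c=(\sigma,\Omega)$ and let $\tau=g(g^{-1}\sigma)^\xi$. Then $c^\xi=(\tau,\Omega)$ is a cell, and it does not depend on $g$.
\end{lem}

{\sc Proof:} It is a cell by (\ref{iwa}) and (\ref{same}). The point $\xi_\infty$ at infinity in the direction $\xi$ is fixed by $P$, and $\tau$ is the facet containing an initial open segment of the ray from a point of $\sigma$ to $g\xi_\infty$. So $\tau$ depends only on $\sigma$ and $gb_0$. Replacing $g$ by $ug$ with $u\in U_\sigma$ replaces $\tau$ by $u\tau$, which is $\tau$ because $U_\sigma\subset U_\tau$.\\

Let $m\ge0$. We say that a cell $(\sigma',\Omega')$ lies {\it $m$ steps beyond} a facet $\sigma$ if it has a frame $g$ such that $g^{-1}\sigma\subset A$ and
\begin{gather}n_\alpha(g^{-1}\sigma')-n_\alpha(g^{-1}\sigma)\ \ge\ \left\{\begin{array}{ll}0&\mbox{for }\alpha\in\Phi_L,\\ m&\mbox{for }\alpha\in\Phi_N.\end{array}\right.\label{beyond}\end{gather}

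Let $V$ be a module over the ring $C^\infty(Y,\mathbb Z)$ of locally constant functions. A {\it coefficient system in $V$} is a family $\cV=(V_\sigma)$ of subgroups with $V_\tau\subset V_\sigma$ for $\sigma\le\tau$. Its chain complex $C_\bullet(X,\cV)$ is the subcomplex $\bigoplus_\sigma\sigma\otimes V_\sigma$ of $C_\bullet(X)\otimes V$, where $C_\bullet(X)$ is the complex of oriented cellular chains. It is augmented towards $V$. For a cell $c=(\sigma,\Omega)$ put $V_c=1_\Omega V_\sigma$. We call $\cV$ {\it adapted} if the following local conditions hold:
\begin{description}
\item[(L1)] $V_c\subset V_\sigma$ for every cell $c=(\sigma,\Omega)$, so that $V_\sigma=\bigoplus_\Omega V_{(\sigma,\Omega)}$.
\item[(L2)] $V_c=V_{c^\xi}$ for every cell $c$ and every $\xi\in\Xi$.
\end{description}
Given systems $\cV\subset\cV'$ in $V$, we say that $\cV$ {\it absorbs} $\cV'$ if for every $\sigma$ and every $f\in V'_\sigma$ there is an $m$ such that $1_{\Omega'}f\in V_{\sigma'}$ for all cells $(\sigma',\Omega')$ lying $m$ steps beyond $\sigma$.

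\begin{thm}\label{crit} Let $\cV\subset\cV'$ be adapted coefficient systems in $V$ and suppose that $\cV$ absorbs $\cV'$. Then $C_\bullet(X,\cV)\to C_\bullet(X,\cV')$ is a quasi-isomorphism.
\end{thm}

The non-empty fibres of the map $c\mapsto c^\xi$ will be called {\it $\xi$-packets}. All cells in a packet have the same orbit. The facets occurring in a packet ${\mathcal K}$, with their incidence numbers, span a complex $\mathbb Z[{\mathcal K}]$, described in the next proof. It takes over the role of the local complexes of \cite{gk}.

\begin{lem}\label{packet} The complex $\mathbb Z[{\mathcal K}]$ is contractible.
\end{lem}

{\sc Proof:} After a translation by $G$ we may assume that ${\mathcal K}$ is the fibre over $(\tau,U_\tau b_0)$ with $\tau\subset A$. Its facets are the $\sigma\le\tau$ with $\sigma^\xi=\tau$. The vector $\xi$ is parallel to $\tau$. The facet $\tau$ is a product of simplices, and $\xi$ belongs to one of the factors. In barycentric coordinates on this factor write $\xi=\sum_za_zz$, where $z$ runs through its vertices, $\sum a_z=0$, and not all $a_z$ vanish. Then $\sigma^\xi=\tau$ if and only if $\sigma$ arises from $\tau$ by omitting, in this factor, some of the vertices with $a_z>0$. Hence, up to signs and a shift, $\mathbb Z[{\mathcal K}]$ is the augmented chain complex of the simplex on the non-empty set $\{z\,|\,a_z>0\}$.\\

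A {\it $\xi$-path} is a finite sequence of cells in which each cell either lies in the $\xi$-packet of its predecessor, or is a face of its predecessor lying in another $\xi$-packet. A step of the second kind is called an {\it exit}.

\begin{lem}\label{dist} For every $m$ there is a $k$ with the following property. Suppose that a cell $c'$ is reached from $(\sigma,\Omega)$ by a concatenation of paths, one $\xi$-path for each $\xi\in\Xi$, each with at least $k$ exits. Then $c'$ lies $m$ steps beyond $\sigma$.
\end{lem}

{\sc Proof:} The orbits decrease along the paths. Choose a frame $g$ for $(\sigma,\Omega)$ with $gb_0$ in the last orbit. By induction it is a frame for all the cells involved, and we may assume $g=1$.

Consider the $\xi$-path, and measure distance along it by
$$i_\xi(\tau)=\sum_{\alpha(\xi)\ge0}n_\alpha(\tau).$$
By (\ref{const}) each summand is constant on packets. No summand decreases on passing to a face. If none of them increases then the face lies in the same packet, since the summands determine $\tau^\xi$. So every exit raises $i_\xi$ by at least $1$.

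Let $\tau_1$, $\tau_2$ be the first and last facet of the $\xi$-path, choose $x_j\in\tau_j$, and put $\delta_\alpha=n_\alpha(\tau_2)-n_\alpha(\tau_1)$. We have seen that the $\delta_\alpha$ with $\alpha(\xi)\ge0$ are non-negative and have sum at least $k$. Moreover $|\delta_\alpha-\alpha(x_2-x_1)|<1$ for all $\alpha$. If $\alpha(\xi)=0$ then $\delta_\alpha\ge0$ and $\delta_{-\alpha}\ge0$, so that $|\alpha(x_2-x_1)|<1$. This applies to all simple roots except the root $\beta$ dual to $\xi$. Put $s=\beta(x_2-x_1)$ and let $H$ be the largest height of a root. Expanding $\alpha$ in simple roots gives
$$|\delta_\alpha-s\alpha(\xi)|\le H+1\qquad\mbox{for all }\alpha\in\Phi.$$
Therefore $k\le s\sum_{\alpha(\xi)>0}\alpha(\xi)+|\Phi|(H+1)$. For $k$ large in terms of $m$ and $\Phi$ this forces $s\ge m+H+1$, and then $\delta_\alpha\ge m$ whenever $\alpha(\xi)>0$.

Thus for $\alpha\in\Phi_L\cup\Phi_N$ the number $n_\alpha$ decreases along none of the paths, and for $\alpha\in\Phi_N$ it grows by at least $m$ along one of them. This is (\ref{beyond}).\\

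{\sc Proof of Theorem \ref{crit}:} By (L1) we have $C_\bullet(X,\cV')=\bigoplus_cV'_c$. Write $[c,f]$ for the element $f$ of the summand $V'_c$. Then
$$\partial[c,f]=\sum_{c'=(\sigma',\Omega')}\pm[c',1_{\Omega'}f],$$
the sum running over the faces of $c$ of codimension one. Fix $\xi$ and write $\partial=\partial'+\partial''$, where $\partial'$ collects the faces in the $\xi$-packet of $c$. By (L2) the group $V'_c$ is the same for all $c$ in a packet ${\mathcal K}$. So the summands belonging to ${\mathcal K}$, with the differential $\partial'$, form the complex $\mathbb Z[{\mathcal K}]\otimes V'_c$. By \ref{packet} we can choose a contraction of each $\mathbb Z[{\mathcal K}]$. Together these define an operator $h_\xi$ with $\partial'h_\xi+h_\xi\partial'=1$. Put
$$\phi_\xi=1-\partial h_\xi-h_\xi\partial=-(\partial''h_\xi+h_\xi\partial'').$$
The second expression shows that $\phi_\xi[c,f]$ is an integral combination of terms $[c',1_{\Omega'}f]$, where $c'=(\sigma',\Omega')$ is reached from $c$ by a $\xi$-path with one exit.

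Since $\cV$ is adapted as well, $h_\xi$ preserves $C_\bullet(X,\cV)$. Hence $\phi_\xi$ induces a chain map, homotopic to the identity, on
$$Q=C_\bullet(X,\cV')/C_\bullet(X,\cV).$$
Represent a cycle $z$ of $Q$ by a finite sum of terms $[c,f]$. Choose $m$ as in the definition of absorption for all of them, and then $k$ as in \ref{dist}. We get $(\prod_{\xi\in\Xi}\phi_\xi^k)z=0$ in $Q$, for any order of the factors. So $z$ is a boundary, and $Q$ is exact.\\

The following observation will be used to verify absorption.

\begin{lem}\label{compact} For each facet $\sigma$ there is a compact set $C_\sigma\subset G$ in which the frames $g$ in (\ref{beyond}) can always be chosen. For these frames $L_{g^{-1}\sigma'}\subset L_{g^{-1}\sigma}$ and $\oN_{g^{-1}\sigma'}\subset\oN_{g^{-1}\sigma}$, and $\oN_{g^{-1}\sigma'}$ lies in any given neighbourhood of $1$ once $m$ is large.
\end{lem}

{\sc Proof:} The torus $S\subset P$ acts on $A$ by translations which shift each $n_\alpha$ by a constant, and it has finitely many orbits on the facets of $A$. Multiplying $g$ on the right by an element of $S$ we may therefore assume that $g^{-1}\sigma$ lies in a fixed finite set. Then $g$ lies in a set which is compact modulo the centre, and the centre acts trivially on $X$ and $Y$. The remaining assertions follow from (\ref{beyond}).

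\section{Induced smooth representations}\label{secsm}

Let $R$ be a commutative ring and let $\pi$ be a smooth $R[L]$-module, regarded as a representation of $P$. Let $\Pi=\Ind_P^G\pi$ be the module of locally constant functions $f:G\to\pi$ with $f(gq)=q^{-1}f(g)$ for $q\in P$, on which $G$ acts by left translation. It is a $C^\infty(Y,\mathbb Z)$-module. Let $\underline\Pi=(\Pi^{U_\sigma})$ and $\underline\pi$ be the systems of fixed vectors of level $e$ on $X$ and on $X_L$.

\begin{thm}\label{smooth} For all $e\ge0$ and $j\ge0$ there is an isomorphism of $G$-representations
$$H_j(X,\underline\Pi)\cong\Ind_P^GH_j(X_L,\underline\pi).$$
For $j=0$ it is compatible with the augmentations.
\end{thm}

We first relate the two buildings. The subset $LA$ of $X$ is a product $X_L\times{\mathfrak a}$, where ${\mathfrak a}$ is the span of $\Xi$. Let $\theta_t:X\to X$, $t\ge0$, be the geodesic flow towards the point at infinity in the direction $\xi_0=\sum_{\xi\in\Xi}\xi$, normalized so that it is translation by $t\xi_0$ on $LA$. It commutes with $P$. Each $n\in N$ fixes $\theta_t(x)$ for large $t$, uniformly for $x$ in a compact subset of $LA$. Consequently, if $nx=x'$ with $x,x'\in LA$, then $\theta_t(x)=\theta_t(x')$ for large $t$, and so $x=x'$. As $X=N\cdot LA$, the projection $LA\to X_L$ extends uniquely to an $N$-invariant map
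$$\pr:X\longrightarrow X_L.$$
It is $P$-equivariant and induces an order preserving map on facets. So we can pull back any homological coefficient system ${\mathcal W}$ on $X_L$, with arbitrary transition maps.

\begin{lem}\label{pull} There are canonical isomorphisms $H_j(X,\pr^*{\mathcal W})\cong H_j(X_L,{\mathcal W})$.
\end{lem}

{\sc Proof:} Both sides are homological functors of ${\mathcal W}$ which commute with direct sums. In degree zero they are colimits over the facets, and there is a natural map from left to right. The constant systems $\mathbb Z$ on the closed facets $\overline\tau$ of $X_L$ are projective generators. So it suffices to see that the subcomplex $\pr^{-1}(\overline\tau)=N\cdot(\overline\tau\times{\mathfrak a})$ has the homology of a point. The flow $\theta_t$ preserves it and carries any finite subcomplex of it into the convex set $\overline\tau\times{\mathfrak a}$.\\

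For a facet $\sigma$ of $X$ put $\pi(\sigma)=\pi^{U_\sigma\cap P}$. By (\ref{iwa}) and $P$-equivariance these groups form the system $\pr^*\underline\pi$. Define a coefficient system $\underline\Pi'$ in $\Pi$ by
\begin{gather}\Pi'_\sigma=\{f\in\Pi\,|\,f(g)\in\pi(g^{-1}\sigma)\mbox{ for all }g\in G\}.\label{prime}\end{gather}
Each $\Pi'_\sigma$ is a $C^\infty(Y,R)$-submodule of $\Pi$.

\begin{pro}\label{sheaf} We have $H_j(X,\underline\Pi')\cong\Ind_P^GH_j(X_L,\underline\pi)$, compatibly with the augmentations.
\end{pro}

{\sc Proof:} Since $Y$ is compact, $\sigma\otimes f\mapsto[g\mapsto g^{-1}\sigma\otimes f(g)]$ is an isomorphism from $C_\bullet(X)\otimes\Pi$ onto $\Ind_P^G(C_\bullet(X)\otimes\pi)$. By (\ref{prime}) it carries $C_\bullet(X,\underline\Pi')$ onto $\Ind_P^GC_\bullet(X,\pr^*\underline\pi)$. The functor $\Ind_P^G$ is exact, because $G\to Y$ has a continuous section. Now apply \ref{pull}.\\

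{\sc Proof of Theorem \ref{smooth}:} Both $\underline\Pi$ and $\underline\Pi'$ are $G$-equivariant and satisfy (L1). Every cell is a translate of a cell $c=(\sigma,U_\sigma b_0)$ with $\sigma\subset A$. For such a cell, restriction to $\oN_\sigma$ identifies
\begin{align}\Pi_c&=\{\mbox{constant functions }\oN_\sigma\to\pi^{L_\sigma}\},\notag\\ \Pi'_c&=\{\mbox{locally constant functions }\oN_\sigma\to\pi^{L_\sigma}\}.\notag\end{align}
The first line follows from (\ref{iwa}), the second one from the fact that $\oN_\sigma$ fixes $\sigma$. Hence $\underline\Pi\subset\underline\Pi'$, and (L2) holds for both systems by (\ref{same}).

Let $f\in\Pi'_\sigma$ and let $(\sigma',\Omega')$ lie $m$ steps beyond $\sigma$, with frame $g\in C_\sigma$. By \ref{compact} the function $\overline n\mapsto f(g\overline n)$ on $\oN_{g^{-1}\sigma'}$ takes values in $\pi(g^{-1}\sigma)\subset\pi(g^{-1}\sigma')$. It is constant if $m$ is large, uniformly in $g$ because $C_\sigma$ is compact. Thus $1_{\Omega'}f\in\Pi^{U_{\sigma'}}$, and $\underline\Pi$ absorbs $\underline\Pi'$. We conclude by \ref{crit} and \ref{sheaf}.

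\begin{cor} (1) Suppose that the groups of level $e$ of $L$ act trivially on $\pi$. Then $C_\bullet(X,\underline\Pi)$ is a resolution of $\Pi$. For a smooth character $\pi:L\to R^\times$ this holds for all large $e$, and for all $e\ge0$ if $R$ is a field of characteristic $p$.\\
(2) For any $\pi$ we have $H_j(X,\underline\Pi)=0$ if $j\ge\max(1,\dim X_L)$.
\end{cor}

{\sc Proof:} In (1) the system $\underline\pi$ is constant and $X_L$ is contractible. For the last assertion note that the groups of level $e$ are pro-$p$. In (2) use that a cycle of top degree for $\underline\pi$ is also one for the constant system $\pi$.

\section{Locally analytic representations}\label{secan}

Now let $F$ be finite over $\mathbb Q_p$, let $E$ be a finite extension of $F$ with $|p|=p^{-1}$, and let $G$ be split. Representations are locally $F$-analytic, on $E$-vector spaces of compact type. We assume $e>2v(p)$.

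Choose root homomorphisms $x_\alpha$ adapted to the vertex $x_0$, and a basis $\lambda_i$ of the cocharacters of $S$. For $\sigma\subset A$ the group $U_\sigma$ is the product of the one-parameter groups
$$x_{-\alpha}(\varpi^{e+1+n_\alpha(\sigma)}z),\qquad t_i(z)=\lambda_i(\exp(\varpi^{e+1}z))\qquad(z\in\cO).$$
We fix an order of the factors, independent of $\sigma$, in which those of $\oN$ come first, then those of $L$, then those of $N$. This gives coordinates $U_\sigma=\cO^d$. The group $U_\sigma$ is uniform, and after the choice of a $\mathbb Z_p$-basis of $\cO$ these are the coordinates of an ordered basis.

We fix one of the following three conditions on a locally $F$-analytic function on $\cO^d$, and call the functions which satisfy it {\it analytic}.
\begin{description}
\item[(I)] It is given by a power series converging on the closed unit polydisc.
\item[(II)] It is given by a power series converging on the open polydisc of radius $|\varpi|^{-1}$.
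\item[(III)] Its Mahler coefficients $c_{\bf n}$, taken in the $\mathbb Z_p$-coordinates, are $O(r^{|{\bf n}|})$ in every continuous seminorm. Here $r\in p^{\mathbb Q}$ is fixed with $p^{-1}<r<1$.
\end{description}

For a representation $V$ of $G$ let $V_\sigma$ be the space of vectors whose orbit map on $U_\sigma$ is analytic. In cases (I) and (II) these are the analytic vectors of Emerton \cite{em} for an affinoid, resp.\ a wide open, rigid group with $F$-points $U_\sigma$. In case (III), which is used in \cite{as}, they are the continuous $U_\sigma$-equivariant maps to $V$ from the Banach distribution algebra $D_r(U_\sigma,E)$ of \cite{st}. These descriptions depend only on the Lie lattice of $U_\sigma$. So they define a $G$-equivariant coefficient system $\underline V=(V_\sigma)$ on all of $X$, and $C_\bullet(X,\underline V)$ is the {\it analytic Schneider--Stuhler complex}.

The analytic vectors of a closed subrepresentation are obtained by intersection. The analytic vectors for left translation on a space of locally analytic functions on $U_\sigma$ are the analytic functions. (In cases (I) and (II) the group law is rigid analytic; in case (III) the norm of $D_r(U_\sigma,E)$ is submultiplicative and invariant under inversion.) For a closed subrepresentation $V$ of a locally analytic induction from $P$ it follows that
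\begin{gather}V_\sigma=\{f\in V\,|\,u\mapsto f(ug)\mbox{ is analytic on }U_\sigma\mbox{ for all }g\in G\}.\label{mackey}\end{gather}
It is enough to test one $g$ in each double coset $U_\sigma gP$.

Let $\cA_d$ be the space of $E$-valued analytic functions on $\cO^d$. A {\it multiplier} is a function $a$ with $a\cA_d\subset\cA_d$, and likewise after adjoining further variables. Multipliers are analytic.

\begin{lem}\label{class} (a) A power series converging on the closed polydisc of radius $p$ is a multiplier. Such a series with coefficients in a Banach space is analytic.\\
(b) We have $\cA_d\otimes\cA_{d'}\subset\cA_{d+d'}$, and fixing some of the variables preserves analyticity.\\
(c) There is an integer $\mu\ge0$, independent of $d$, such that a locally constant function is analytic if and only if it is periodic modulo $p^\mu\cO^d$.
\end{lem}

{\sc Proof:} In cases (I) and (II) this is clear, with $\mu=0$. In case (III) use the norm $\sup|c_{\bf n}|r^{-|{\bf n}|}$. The identity $x\binom xn=(n+1)\binom x{n+1}+n\binom xn$ shows that multiplication by a coordinate has norm at most $r^{-1}<p$. This gives (a), and (b) is immediate from the Mahler expansion. For (c) extend scalars and write a locally constant function as a combination of characters of finite order. Analyticity is preserved by translations, so the function is analytic if and only if all these characters are. The character $\prod\zeta_i^{x_i}$ has Mahler coefficients $\prod(\zeta_i-1)^{n_i}$. So we take $\mu$ maximal such that $|\zeta-1|\le r$ for all $p^\mu$-th roots of unity $\zeta$.\\

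Consider the following data:
\begin{itemize}
\item a finite dimensional locally analytic representation $(\rho,W)$ of $P$;
\item a closed subrepresentation $V^0$ of the locally analytic induction $\Ind_P^GW$ which is stable under multiplication by $C^\infty(Y,E)$;
\item a finitely generated smooth $E$-representation $\pi$ of $L$, with its finest locally convex topology.
\end{itemize}
With $\Pi$ as in section \ref{secsm}, let
$$V=V(V^0,\pi)\subset\Ind_P^G(W\otimes\pi)$$
be the span of the pointwise products $f^0\otimes f^1$, for $f^0\in V^0$ and $f^1\in\Pi$. A locally analytic section $s$ of $G\to Y$ identifies $\Pi$ with $C^\infty(Y,E)\otimes\pi$, and $\Ind_P^G(W\otimes\pi)$ with $(\Ind_P^GW)\otimes\pi$. It identifies $V$ with $V^0\otimes\pi$. Hence $V$ is a closed subrepresentation, and
\begin{gather}V=V^0\otimes_{C^\infty(Y,E)}\Pi.\label{tensor}\end{gather}

Principal series are of this form, with $\pi$ trivial. So are the representations ${\mathcal F}_P^G(M,\pi)$ of \cite{os}. Indeed, such a representation is by definition the space of solutions in some $\Ind_P^G(W\otimes\pi)$ of a system of left invariant differential equations, determined by $M$, which do not involve $\pi$. The solutions in $\Ind_P^GW$ form a space $V^0$ as above. A basis of $\pi$ gives, through $s$, locally constant functions $f^1_j\in\Pi$ whose values at every point form a basis of $\pi$. A sum $\sum f_j^0\otimes f_j^1$ is therefore a solution if and only if each $f^0_j$ is.

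\begin{thm}\label{main} Let $V=V(V^0,\pi)$. In each of the cases (I), (II), (III) the complex $C_\bullet(X,\underline V)$ is a resolution of $V$ for all large $e$. More precisely, it is a resolution as soon as $e>2v(p)$ and
\begin{description}
\item[(i)] the matrix coefficients of the functions $z\mapsto\rho(t_i(z))^{\pm1}$ are multipliers,
\item[(ii)] $\pi$ is generated by its vectors fixed under $L_{x_0}$.
\end{description}
\end{thm}

Condition (i) holds for large $e$ by \ref{class}(a), and so does (ii) because $\pi$ is finitely generated. For a principal series in case (I) or (II), condition (ii) is empty and (i) only asks that the inducing character be analytic on $S\cap U_{x_0}$.

Put $e'=e+\mu v(p)$. For the proof of Theorem \ref{main} we form $\pi(\sigma)$ and $\underline\Pi'$ with the level $e'$, while cells and analytic vectors keep the level $e$.

\begin{lem}\label{local} Assume (i). Let $\sigma\subset A$ and let $f\in V$ be supported on $U_\sigma P$. Then $f\in V_\sigma$ if and only if the restriction of $f$ to $\oN_\sigma$ is analytic and takes values in $W\otimes\pi(\sigma)$.
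\end{lem}

{\sc Proof:} By (\ref{mackey}) we must decide when
$$f(\overline n\ell n)=(\rho(\ell n)^{-1}\otimes\ell^{-1})f(\overline n)$$
is analytic on $\oN_\sigma\times L_\sigma\times N_\sigma$. This function takes values in a finite dimensional space.

Let $\alpha\in\Phi_L\cup\Phi_N$. The derivative $D$ of $\rho\circ x_\alpha$ at $0$ is conjugate to $\alpha(t)D$ for all $t\in S$, hence nilpotent. We have $\rho(x_\alpha(z))=\exp(zD)$ for small $z$, and then for all $z$ by conjugation with $S$. So $\rho\circ x_\alpha$ is polynomial. Together with (i) this shows that the matrix coefficients of $\rho(\ell n)^{\pm1}$ are multipliers. Thus $f\in V_\sigma$ if and only if
$$\psi(\overline n,\ell)=(1\otimes\ell^{-1})f(\overline n)$$
is analytic.

The elements of $L_\sigma$ with coordinates in $p^\mu\cO$ form the normal subgroup $L\cap U_\sigma^{(e')}$. By \ref{class}(c), for $y\in\pi$ the function $\ell\mapsto\ell^{-1}y$ on $L_\sigma$ is therefore analytic if and only if $y\in\pi(\sigma)$. If $\psi$ is analytic we get the two stated conditions by fixing $\ell=1$, resp.\ by fixing $\overline n$. Conversely, under these conditions $\psi$ is a finite sum of products of analytic functions in separate variables, and \ref{class}(b) applies.\\

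{\sc Proof of Theorem \ref{main}:} Define $\underline V'$ by
$$V'_\sigma=\{f\in V\,|\,f(g)\in W\otimes\pi(g^{-1}\sigma)\mbox{ for all }g\in G\}.$$
The subspace $\pi(s(y)^{-1}\sigma)$ of $\pi$ is a locally constant function of $y\in Y$. So (\ref{tensor}) gives
\begin{gather}C_\bullet(X,\underline V')=V^0\otimes_{C^\infty(Y,E)}C_\bullet(X,\underline\Pi').\label{tens2}\end{gather}
By \cite{ss97} Theorem II.3.1, a smooth complex representation which is generated by its vectors of level $e'$ at a special vertex is resolved by its complex of fixed vectors of level $e'$. Embedding the abstract field $E$ into $\mathbb C$ we may apply this to $\pi$, in view of (ii). By \ref{sheaf} it follows that $C_\bullet(X,\underline\Pi')$ is a resolution of $\Pi$. The ring $C^\infty(Y,E)$ is von Neumann regular, so all its modules are flat. Hence (\ref{tens2}) is a resolution of $V$.

It remains to apply \ref{crit} to $\underline V$ and $\underline V'$. Both systems are equivariant. Both satisfy (L1), the first one by (\ref{mackey}). Let $c=(\sigma,U_\sigma b_0)$ with $\sigma\subset A$. Then $V'_c$ consists of the $f\in V$ supported on $\oN_\sigma P$ with $f(\oN_\sigma)\subset W\otimes\pi(\sigma)$. By \ref{local}, $V_c$ consists of those among them which are analytic on $\oN_\sigma$. Thus $\underline V\subset\underline V'$. Both descriptions, including the coordinates on $\oN_\sigma$, involve only the $n_\alpha(\sigma)$ for $\alpha\in\Phi_L\cup\Phi_N$. So (L2) follows from (\ref{const}).

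Finally let $f\in V'_\sigma$. Since $f$ is locally analytic and $C_\sigma$ is compact, there is a polydisc around $1$ in $\oN$ on which all the functions $\overline n\mapsto f(g\overline n)$, $g\in C_\sigma$, are given by convergent power series. Let $(\sigma',\Omega')$ lie $m$ steps beyond $\sigma$, with frame $g\in C_\sigma$. If $m$ is large then by \ref{compact} the series, rewritten in the coordinates of $\oN_{g^{-1}\sigma'}$, converges on the polydisc of radius $p$. It is analytic by \ref{class}(a). Its values on $\oN_{g^{-1}\sigma'}$ lie in $W\otimes\pi(g^{-1}\sigma)\subset W\otimes\pi(g^{-1}\sigma')$. Now \ref{local} gives $1_{\Omega'}f\in V_{\sigma'}$. So $\underline V$ absorbs $\underline V'$, and the proof is complete.\\

For the rest of this section we are in case (III). We recall from \cite{st} (sections 3--6) that the dual $W^*$ of an admissible representation $W$ of a uniform group $U$ is a coadmissible module over the distribution algebra $D(U,E)$. The algebra $D_r(U,E)$ is flat over $D(U,E)$, and $D_r(U,E)\otimes_{D(U,E)}W^*$ is a finitely generated Banach module. Its continuous dual is the space of analytic vectors of $W$. This has two consequences. First, by the Hahn--Banach theorem, passage to analytic vectors is exact on admissible representations. Second, the analytic vectors form a Banach $D_r(U,E)$-module, on which $U$ acts locally analytically. A subset of it is bounded if and only if its image under the unit ball of $D_r(U,E)$ is bounded in $W$.

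\begin{thm}\label{induc} Let $W$ be an admissible locally analytic representation of $L$ and let $V=\Ind_P^GW$. If $C_\bullet(X_L,\underline W)$ is a resolution of $W$, then the complex $C_\bullet(X,\underline V)$ of the same level is a resolution of $V$.
\end{thm}

{\sc Proof:} Write $W(\sigma)$ for the Banach space which $\pr^*\underline W$ assigns to $\sigma$. Let $V'_\sigma$ be the space of $f\in V$ such that, for every $g\in G$, the function $u\mapsto f(ug)$ on $U_\sigma$ is locally analytic with values in $W(g^{-1}\sigma)$. This condition depends only on $U_\sigma gP$, and $V'_\sigma$ is a $C^\infty(Y,E)$-module.

Let $c=(\sigma,U_\sigma b_0)$ with $\sigma\subset A$. From $f(\overline n\ell n)=\ell^{-1}f(\overline n)$ we see that $V'_c$ is the space of locally analytic functions $\oN_\sigma\to W(\sigma)$. By (\ref{mackey}) and the description of bounded sets, $V_c$ is the subspace of functions whose Mahler coefficients are $O(r^{|{\bf n}|})$ in the norm of $W(\sigma)$. So $\underline V\subset\underline V'$, and both systems are adapted by (\ref{const}).

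Let $f\in V'_\sigma$. The set $C_\sigma$ meets only finitely many cosets $U_\sigma g$. Hence the functions $\overline n\mapsto f(g\overline n)$, $g\in C_\sigma$, are given by convergent power series with coefficients in $W(g^{-1}\sigma)$ on a common polydisc. In the situation of \ref{compact} the inclusion $W(g^{-1}\sigma)\subset W(g^{-1}\sigma')$ is continuous. As in the previous proof, \ref{class}(a) now shows that $\underline V$ absorbs $\underline V'$.

By \ref{crit} it remains to prove that $C_\bullet(X,\underline V')\to V\to0$ is exact. This is a complex of $C^\infty(Y,E)$-modules. Exactness can be checked on stalks, and by equivariance at $b_0$. The stalk of $V'_\sigma$, resp.\ of $V$, is the space of germs at $1\in\oN$ of power series with coefficients in $W(\sigma)$, resp.\ in $W$. So a cycle in the stalk complex is a convergent power series with coefficients in a Banach space $Z$ of cycles of the augmented complex $C_\bullet(X,\pr^*\underline W)\to W$. The latter complex is exact by \ref{pull}. Write its term in the next higher degree as an increasing union of finite partial sums $B_k$, which are Banach spaces. Then $Z$ is the union of the images of the Banach spaces $\{(z,b)\in Z\times B_k\,|\,z=\partial b\}$. By the theorem of Baire and the open mapping theorem there are $k$ and $C$ such that every $z\in Z$ has a preimage in $B_k$ of norm at most $C\|z\|$. Lifting the coefficients one by one, we see that our cycle is a boundary.

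\begin{cor}\label{ext} Let $V$ be an admissible representation of $G$ which has a finite filtration by closed subrepresentations with subquotients of the form $V(V^0,\pi)$, for varying $P$. Then $C_\bullet(X,\underline V)$ is a resolution of $V$ for all large $e$.
\end{cor}

{\sc Proof:} The functor $V\mapsto C_\bullet(X,\underline V)$ is exact on admissible representations. Apply \ref{main} to the subquotients.\\

By the main theorem of \cite{or}, Corollary \ref{ext} applies for example to the dual of the space of sections of a homogeneous vector bundle on Drinfeld's upper half space. In each case covered by the corollary one obtains a resolution of length $\dim X$ whose terms are finite sums of representations compactly induced from Banach representations of facet stabilizers. For these representations the exactness hypothesis in the computation of extension groups in \cite{as} is thus satisfied.

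\end{document}
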